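\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{S^{d-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The sharp range of the ellipsoid law]{The Sharp Range of the Ellipsoid Law for Anisotropic Attractive-Repulsive Interaction Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

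\begin{abstract}
We consider interaction energies on $\R^d$ with quadratic attraction and a positive anisotropic repulsion which is homogeneous of degree $-s$, $0<s<d$, and has nonnegative Fourier transform. Carrillo and Shu found that in the plane the global minimizer is a linear image of the isotropic one. This ellipsoid law was later extended to $s\in[d-3,d)\cap(0,5]$. We decide all the remaining cases: the law holds for every such anisotropy if and only if $d-4\le s\le 5$ or $s\ge d-1$. For $s\ge d-4$ with $5<s<d-1$ we construct real-analytic anisotropies with strictly positive Fourier transform whose minimizer has disconnected support. In particular, the ellipsoid law for anisotropic Coulomb energies is true up to dimension seven and false from dimension eight on. For $d-4\le s<d-3$ we show that the ellipsoid can lose one dimension, and no more, while the Fourier transform is strictly positive. The main tool is an elementary formula for the potential generated by the candidate minimizer outside its support.
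\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global minimizers of the interaction energy
\begin{equation}\label{E}
E[\rho]=\frac12\int_{\R^d}\int_{\R^d}W(x-y)\rd\rho(y)\rd\rho(x)
\end{equation}
among probability measures $\rho$ on $\R^d$, $d\ge2$, for the anisotropic attractive-repulsive potentials
\begin{equation}\label{W}
W(x)=K(x)+|x|^2,\qquad K(x)=K_\Omega(x)=|x|^{-s}\,\Omega\Big(\frac{x}{|x|}\Big),\qquad 0<s<d,
\end{equation}
with $K(0)=+\infty$. Two conditions on the angle function $\Omega:\Sd\to\R$ will be used:
\begin{align*}
&\text{{\bf (H)}: $\Omega$ is continuous, even and strictly positive;}\\
&\text{{\bf (F)}: $\hat K(\xi)=|\xi|^{s-d}\,\tilde\Omega(\xi/|\xi|)$, where $\tilde\Omega$ is continuous and nonnegative.}
\end{align*}
Condition {\bf (F)} gives the linear interpolation convexity (LIC) of $E$. Under {\bf (H)} and {\bf (F)} there is exactly one minimizer up to translation, and the question is to identify it.

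The isotropic case $\Omega=1$ is completely understood. For $s>d-4$ the minimizer is a dilation of
\begin{equation}\label{rhostar}
\rho_*(x)=\frac{\Gamma(2+\frac s2)}{\pi^{d/2}\,\Gamma(p+1)}\,(1-|x|^2)_+^{p},\qquad p=\frac{s+2-d}{2},
\end{equation}
see \cite{CV,CSrad}. For $s\le d-4$ it is the uniform measure on a sphere \cite{FM}. Accordingly, when $s=d-4$, that is $p=-1$, we let $\rho_*$ be the uniform probability measure on $\Sd$.

The first explicit anisotropic minimizers were obtained for particular potentials coming from the theory of dislocations \cite{MRS,CMMRSV1,CMMRSV2}, and for small perturbations of the Coulomb potential \cite{MMRSVst}. Carrillo and Shu \cite[Theorem 3.1 and Section 8]{CS2} then showed that in the plane no special structure or smallness is needed. For smooth $\Omega$ satisfying {\bf (H)} and {\bf (F)}, with a reflection symmetry if $s\ge1$, the minimizer is the push-forward of $\rho_*$ by a possibly singular linear map. Let us say that the \emph{ellipsoid law} holds for the pair $(d,s)$ if, for every $\Omega$ satisfying {\bf (H)} and {\bf (F)}, the minimizer of $E$ is an affine image of the isotropic minimizer. The results obtained after \cite{CS2} are as follows.
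\begin{itemize}
\item In dimension three, the law was proved for axisymmetric $\Omega$ in \cite{CS3}, and for general $\Omega$ at the Coulomb exponent $s=1$ in \cite{MMRSV3}.
\item Frank, Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorem 1.1]{FMMRSV} proved that the minimizer is an invertible linear image of $\rho_*$ if $\tilde\Omega>0$ and
\begin{equation}\label{old}
s\in[d-3,d)\cap(0,5],
\end{equation}
and they also discussed the degenerate case $\tilde\Omega\ge0$. They asked whether a stationary ellipsoid can fail to exist for $d-4<s<d-3$.
\item Mora, Rondi, Scardia and Tolotti \cite[Theorem 3.4]{MRST} showed that for every $s\ge d-4$ the potential generated by an invertible linear image of $\rho_*$ is quadratic \emph{inside} the support. They pointed out that a formula outside the support is missing, and that the problem is open for large $d$ and $s$.
\end{itemize}
To our knowledge \eqref{old} is the largest range available, and it is the one used in the recent study \cite{CGPS} of the gradient flow. It is empty for $d\ge9$.

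Our main result (Corollary \ref{cor_main}) settles the question for all $d\ge2$ and $0<s<d$:
\begin{equation}\label{sharp}
\text{\emph{the ellipsoid law holds if and only if}}\qquad d-4\le s\le5\quad\text{\emph{or}}\quad s\ge d-1 .
\end{equation}
Thus the bound $s\le5$, which enters \cite{FMMRSV} as an integrability condition, is a true threshold. For the Coulomb exponent $s=d-2$ the law holds exactly when $d\le7$, and for $d\ge10$ it holds exactly when $s\ge d-1$. In more detail:
\begin{itemize}
\item In the range \eqref{sharp} the minimizer is a linear image of $\rho_*$, selected by a convex function of a $d\times d$ matrix (Theorem \ref{thm_ell}). The cases outside \eqref{old} are $s\ge d-1$ with $s>5$, and $d-4\le s<d-3$ with $s\le5$. The result follows from a sharp inequality: among measures with given covariance, a single linear image of $\rho_*$ minimizes all the repulsive energies at once (Theorem \ref{thm_cov}).
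\item For $d-4\le s<d-3$ the ellipsoid can collapse into a hyperplane although $\tilde\Omega>0$ (Proposition \ref{prop_collapse}). This answers the question of \cite{FMMRSV} recalled above.
\item For $s\ge d-4$ and $5<s<d-1$ there is a real-analytic axisymmetric $\Omega>0$ with $\tilde\Omega>0$ whose minimizer has \emph{disconnected} support (Theorem \ref{thm_disc}).
\item For $s<d-4$ the law fails for arbitrarily small perturbations of $\Omega=1$ (Theorem \ref{thm_low}).
\end{itemize}

After collecting the consequences of {\bf (F)} in Section \ref{sec_LIC}, we compute $K*\rho_*$ on the whole space in Section \ref{sec_pot}. A Gaussian is a mixture of dilations of $\rho_*$, so this potential can be recovered from that of a Gaussian by inverting a Laplace transform. The Euler--Lagrange inequality outside the support then becomes a question about a linear functional on polynomials of one variable, and this functional is positive exactly when $s\le5$. Section \ref{sec_ell} contains the positive results. For $s\ge d-1$ they rely on the sign of $\Omega$ instead of that of $\tilde\Omega$, through the slicing argument used in the plane in \cite[Section 8]{CS2}. In Section \ref{sec_disc} we show that for $5<s<d-1$ the two sign conditions together are not enough. Section \ref{sec_low} treats $s<d-4$ and completes the proof of \eqref{sharp}. We do not give a formula for the minimizers that violate the law, and we do not consider logarithmic or non-LIC potentials.

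\section{Fourier transform and uniqueness of minimizers}\label{sec_LIC}

We use the convention $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\rd x$. Integrals in $\theta$ or $\omega$ are over $\Sd$ with its surface measure. A probability measure with finite second moments is \emph{centered} if its mean is zero, and $\Sigma[\rho]$ is its covariance matrix. We write
\[
I[\rho]=I_K[\rho]=\iint K(x-y)\rd\rho(y)\rd\rho(x),\qquad \gamma_\lambda(x)=(\lambda/\pi)^{d/2}e^{-\lambda|x|^2}.
\]
Under {\bf (H)}, a measure of finite energy has finite second moments, and
\begin{equation}\label{EI}
E[\rho]=\tfrac12 I[\rho]+\tr\Sigma[\rho].
\end{equation}

\subsection{Angle functions}

Let $\cC$ be the linear space of continuous even $\Omega$, of any sign, for which $\hat K_\Omega=|\xi|^{s-d}\tilde\Omega(\xi/|\xi|)$ with $\tilde\Omega$ continuous. Let $\cP$ be the space of restrictions to $\Sd$ of even polynomials. For a spherical harmonic $Y$ of even degree $n$, Bochner's formula \cite[Chapter III, Theorem 5, and Chapter V, \S1]{Stein} reads
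\[
\tilde Y=(-1)^{n/2}\,\pi^{s-d/2}\,\frac{\Gamma(\frac{n+d-s}2)}{\Gamma(\frac{n+s}2)}\,Y .
\]
Hence $\cP\subset\cC$, and $\Omega\mapsto\tilde\Omega$ is a bijection of $\cP$ which sends positive constants to positive constants.

If $A$ is an invertible matrix, then $K\circ A$ is again of the form \eqref{W}, and
\begin{equation}\label{lin}
\widehat{K\circ A}(\xi)=|\det A|^{-1}\hat K(A^{-\top}\xi),\qquad I_K[A_\#\rho]=I_{K\circ A}[\rho].
\end{equation}
So linear changes of variables preserve {\bf (H)}, {\bf (F)} and the strict positivity of $\tilde\Omega$.

\begin{lemma}\label{lem_approx}
For $\Omega\in\cC$ there are $\Omega_n\in\cP$ such that $\Omega_n\to\Omega$ and $\tilde\Omega_n\to\tilde\Omega$ uniformly, $\Omega_n\ge\min\Omega$ and $\tilde\Omega_n\ge\min\tilde\Omega$. Every orthogonal symmetry of $\Omega$ is a symmetry of $\Omega_n$.
\end{lemma}

\begin{proof}
Let $\phi_n(O)$ be the multiple of $(d+\tr O)^n$ with integral one on $SO(d)$, and set $\Omega_n(\theta)=\int_{SO(d)}\phi_n(O)\Omega(O\theta)\rd O$. The Fourier transform commutes with rotations, so $\tilde\Omega_n$ is the same average of $\tilde\Omega$. The $\phi_n$ form a nonnegative approximate identity, invariant under conjugation by $O(d)$. This gives the convergence, the lower bounds and the symmetries. Since $\phi_n$ is a polynomial, the rotations of $\Omega_n$ span a finite-dimensional space. Hence the even function $\Omega_n$ is a finite sum of spherical harmonics.
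\end{proof}

When $s\ge d-1$, condition {\bf (F)} follows from {\bf (H)}, as was noted for $d=2,3$ in \cite{CS2,CS3}. Indeed, with $\sigma=s+1-d\in[0,1)$, polar coordinates give
\begin{equation}\label{polar}
\int_{\R^d}K(x)f(x)\rd x=\frac12\int\Omega(\theta)\int_\R f(t\theta)|t|^{-\sigma}\rd t\rd\theta .
\end{equation}
For $\sigma>0$ the Fourier transform of $|t|^{-\sigma}$ is a positive multiple of $|t|^{\sigma-1}$, so $\tilde\Omega(\omega)$ is a positive multiple of $\int|\theta\cdot\omega|^{\sigma-1}\Omega(\theta)\rd\theta$. In the limit $\sigma\to0^+$ it is a positive multiple of the mean of $\Omega$ over $\Sd\cap\omega^\perp$. In both cases $\tilde\Omega$ is continuous and strictly positive.

\subsection{Convexity of the energy}

The following facts are standard; compare \cite[Section 2]{CS2} and \cite[Proposition 2.1]{FMMRSV}. A proof is included in Appendix \ref{app}.

\begin{lemma}\label{lem_LIC}
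Assume {\bf (H)} and {\bf (F)}.
\begin{itemize}
\item[(i)] If $\mu$ is a finite nonnegative measure, or a difference of two such measures with finite $I$, then
\begin{equation}\label{IFT}
I[\mu]=\int_{\R^d}\hat K(\xi)|\hat\mu(\xi)|^2\rd\xi\in[0,\infty].
\end{equation}
\item[(ii)] $E$ has exactly one centered minimizer $\rho$. It has compact support, and
\begin{equation}\label{EL}
(K*\rho)(x)+|x|^2\le I[\rho]+\tr\Sigma[\rho]\qquad\text{for all }x\in\supp\rho,
\end{equation}
with equality $\rho$-almost everywhere.
\end{itemize}
\end{lemma}

\section{The potential generated by $\rho_*$}\label{sec_pot}

In this section $0<s<d$ and $s\ge d-4$. We use the constants
\[
a=\frac{d-s}2,\qquad z_j=j+\frac{d-1}2,\qquad c_0=\frac{\Gamma(\frac s2)\Gamma(2+\frac s2)}{2\pi^{s}},\qquad \kappa=\frac12\pi^{\frac12-s}\,|S^{d-2}|\,\Gamma\Big(2+\frac s2\Big).
\]
For $\Omega\in\cC$ define
\begin{equation}\label{VQU}
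V_\Omega=K_\Omega*\rho_*,\qquad C_\Omega=c_0\int\tilde\Omega\rd\omega,\qquad Q_\Omega(x)=sc_0\int(x\cdot\omega)^2\,\tilde\Omega(\omega)\rd\omega,\qquad U_\Omega=V_\Omega+Q_\Omega-C_\Omega .
\end{equation}
A ball of radius $r$ has $\rho_*$-measure at most $Cr^{D}$, where $D=d+\min\{p,0\}>s$. Thus $\int_{|x-y|<r}|x-y|^{-s}\rd\rho_*(y)\le Cr^{D-s}$ uniformly in $x$. It follows that $V_\Omega$ is continuous and $\|V_\Omega\|_\infty\le C\|\Omega\|_\infty$. In particular $U_{\Omega_n}\to U_\Omega$ pointwise for the sequence in Lemma \ref{lem_approx}.

\subsection{A formula on the whole space}

Let $\Omega\in\cP$ and $\nu\in\Sd$. Average $\tilde\Omega(t\nu+\sqrt{1-t^2}\,e)$ over the unit vectors $e\perp\nu$. The terms of odd degree in $e$ disappear and $\tilde\Omega$ is even, so the result is a polynomial in $t^2$. We write it as $h_\nu(1-t^2)$, with
\[
h_\nu(v)=\sum_{j=0}^N b_j(\nu)v^j .
\]
Here $N$ is independent of $\nu$, the $b_j$ are continuous, and $b_0=\tilde\Omega$. If $\tilde\Omega\ge0$, then $h_\nu\ge0$ on $[0,1]$. Define a linear operator $T$ on polynomials and, for $r>0$, a linear functional $L_r$ by
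\begin{equation}\label{Lr}
T(v^j)=\frac{\Gamma(z_j)}{\Gamma(j+a)}\,v^j,\qquad L_r(h)=\int_0^1(r^2u-1)_+\,u^{\frac s2-1}(1-u)^{a-1}\,(Th)(1-u)\rd u .
\end{equation}

\begin{proposition}\label{prop_formula}
If $\Omega\in\cP$, then
\begin{equation}\label{formula}
U_\Omega(r\nu)=\kappa\,L_r(h_\nu)\qquad\text{for all }r>0,\ \nu\in\Sd .
\end{equation}
For every $\Omega\in\cC$, the function $U_\Omega$ vanishes on the closed unit ball.
\end{proposition}

The last sentence is also contained in \cite[Theorem 3.4]{MRST}. What we need in addition is \eqref{formula} for $r>1$. We obtain it from the next lemma, which holds for $d=1$ as well.

\begin{lemma}\label{lem_laplace}
Let $\Omega$ be continuous and $x\in\R^d$. Suppose that $\eta$ is a finite signed measure on $[0,\infty)$ such that $(K_\Omega*\gamma_\lambda)(x)=\lambda^{s/2}\int e^{-\lambda u}\rd\eta(u)$ for all $\lambda>0$. Then
\[
(K_\Omega*\rho_*)(rx)=\Gamma\Big(2+\frac s2\Big)\int(1-r^2u)_+\rd\eta(u)\qquad\text{for all }r>0 .
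\]
\end{lemma}

\begin{proof}
Let $\rho^\tau$ be the push-forward of $\rho_*$ by $y\mapsto\sqrt\tau\,y$. Then
\[
\gamma_\lambda=\frac{\lambda^{2+s/2}}{\Gamma(2+\frac s2)}\int_0^\infty e^{-\lambda\tau}\,\tau^{1+s/2}\rho^\tau\rd\tau .
\]
For $s>d-4$ this follows from $\int_0^\infty e^{-\lambda\tau}(\tau-|y|^2)_+^p\rd\tau=\Gamma(p+1)\lambda^{-p-1}e^{-\lambda|y|^2}$. For $s=d-4$ it is the expression of $\gamma_\lambda$ in polar coordinates. Put $V=K_\Omega*\rho_*$, so that $(K_\Omega*\rho^\tau)(x)=\tau^{-s/2}V(x/\sqrt\tau)$. Convolving with $K_\Omega$, we find
\[
\frac1{\Gamma(2+\frac s2)}\int_0^\infty e^{-\lambda\tau}\,\tau V(x/\sqrt\tau)\rd\tau=\lambda^{-2}\int e^{-\lambda u}\rd\eta(u)=\int_0^\infty e^{-\lambda\tau}\int(\tau-u)_+\rd\eta(u)\rd\tau .
\]
Both sides are Laplace transforms of continuous functions bounded by $C\tau$, so these functions agree. Take $\tau=r^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_formula}]
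By Fourier inversion,
\[
(K*\gamma_\lambda)(\nu)=\int\tilde\Omega(\omega)\int_0^\infty t^{s-1}e^{-\pi^2t^2/\lambda}\cos(2\pi t\,\nu\cdot\omega)\rd t\rd\omega .
\]
The Gaussian factor allows us to integrate the series of the cosine term by term. Since $4^k/(2k)!=\sqrt\pi/(k!\,\Gamma(k+\frac12))$, we obtain
\begin{equation}\label{moments}
(K*\gamma_\lambda)(\nu)=\lambda^{s/2}\sum_{k\ge0}\frac{(-\lambda)^k}{k!}\,m_k,\qquad m_k=\frac{\pi^{\frac12-s}}2\,\frac{\Gamma(k+\frac s2)}{\Gamma(k+\frac12)}\int(\nu\cdot\omega)^{2k}\,\tilde\Omega(\omega)\rd\omega .
\end{equation}
By the definition of $h_\nu$, the last integral equals
\[
|S^{d-2}|\sum_jb_j(\nu)\int_{-1}^1t^{2k}(1-t^2)^{z_j-1}\rd t=|S^{d-2}|\sum_jb_j(\nu)\,\frac{\Gamma(k+\frac12)\Gamma(z_j)}{\Gamma(k+j+\frac d2)} .
\]
Moreover $\frac s2+a=\frac d2$, so
\[
\frac{\Gamma(k+\frac s2)}{\Gamma(k+j+\frac d2)}=\frac1{\Gamma(j+a)}\int_0^1u^{k+\frac s2-1}(1-u)^{j+a-1}\rd u .
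\]
Hence $m_k=\int u^k\rd\eta(u)$ for the finite signed measure $\eta$ on $(0,1)$ given by
\[
\Gamma\Big(2+\frac s2\Big)\rd\eta(u)=\kappa\,u^{\frac s2-1}(1-u)^{a-1}(Th_\nu)(1-u)\rd u .
\]
Thus Lemma \ref{lem_laplace} applies with $x=\nu$. Writing $(1-r^2u)_+=1-r^2u+(r^2u-1)_+$, we get
\[
V_\Omega(r\nu)=\Gamma\Big(2+\frac s2\Big)(m_0-r^2m_1)+\kappa L_r(h_\nu).
\]
By \eqref{moments} the first term is $C_\Omega-Q_\Omega(r\nu)$, which proves \eqref{formula}. The last assertion follows from Lemma \ref{lem_approx}, because $L_r=0$ for $r\le1$.
\end{proof}

The role of $U_\Omega$ is explained by the following identity. Assume {\bf (H)} and {\bf (F)}, and put
\[
F_\Omega[\rho]=\tfrac12I[\rho]+\int Q_\Omega\rd\rho .
\]
Expand the quadratic functional $I$ at $\rho_*$ and use that $U_\Omega=0$ on $\supp\rho_*$. For every probability measure $\rho$ with $F_\Omega[\rho]<\infty$ this gives
\begin{equation}\label{key}
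F_\Omega[\rho]-F_\Omega[\rho_*]=\int U_\Omega\rd\rho+\tfrac12I[\rho-\rho_*].
\end{equation}
The last term is nonnegative by \eqref{IFT}.

\subsection{The threshold $s=5$}

\begin{lemma}\label{lem_five}
Fix $r>1$. If $s\le5$, then $L_r(h)\ge0$ for every polynomial $h$ which is nonnegative on $[0,1]$. If $s>5$, then $L_r(h)<0$ for some such polynomial.
\end{lemma}

\begin{proof}
Put $v_0=1-r^{-2}$ and $g(v)=r^2(v_0-v)(1-v)^{\frac s2-1}$. The substitution $v=1-u$ gives
\[
L_r(v^j)=\frac{\Gamma(z_j)}{\Gamma(j+a)}\int_0^{v_0}g(v)\,v^{j+a-1}\rd v .
\]
We have $g(v_0)=0$, and on $[0,v_0]$
\[
-g'(v)=(1-v)^{\frac s2-2}\Big(1+\frac s2r^2(v_0-v)\Big),\qquad g''(v)=\Big(\frac s2-1\Big)(1-v)^{\frac s2-3}\Big(2+\frac s2r^2(v_0-v)\Big).
\]
If $s<2$, let $n=1$ and $\eta=-g'\rd v$. If $s\ge2$, let $n=2$ and $\eta=g''\rd v-g'(v_0)\delta_{v_0}$. In both cases $\eta$ is a finite nonnegative measure on $[0,v_0]$, and $n$ integrations by parts give
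\begin{equation}\label{Lvj}
L_r(v^j)=\frac{\Gamma(z_j)}{\Gamma(z_j+\beta)}\int v^{j+a+n-1}\rd\eta(v),\qquad\beta=\frac{2n+1-s}2 ,
\end{equation}
where we used $j+a+n=z_j+\beta$.

Let $s\le5$, so that $\beta\ge0$. Then $\Gamma(z_j)/\Gamma(z_j+\beta)=\int t^j\rd\zeta(t)$ for a nonnegative measure $\zeta$ on $[0,1]$: take $\zeta=\delta_1$ if $\beta=0$, and $\rd\zeta=\Gamma(\beta)^{-1}t^{(d-3)/2}(1-t)^{\beta-1}\rd t$ if $\beta>0$. Therefore
\[
L_r(h)=\iint h(tv)\,v^{a+n-1}\rd\eta(v)\rd\zeta(t),
\]
which proves the first claim.

Let $s>5$, and set $\ell_j=v_0^{-j}L_r(v^j)>0$. The measure $\eta$ has an atom at $v_0$, so \eqref{Lvj}, dominated convergence and Stirling's formula show that $j^{-(s-5)/2}\ell_j$ has a finite positive limit. Thus $\ell_j\to\infty$, while $q_j=\ell_{j+1}/\ell_j\to1$. If the sequence $q_j$ were nondecreasing, then all $q_j$ would be at most $1$ and $\ell_j$ would be bounded. So $q_{j+1}<q_j$ for some $j$. For $h(v)=v^j(v-q_jv_0)^2$ we obtain
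\[
L_r(h)=v_0^{j+2}\big(\ell_{j+2}-2q_j\ell_{j+1}+q_j^2\ell_j\big)=v_0^{j+2}\,\ell_{j+1}(q_{j+1}-q_j)<0 .\qedhere
\]
\end{proof}

\section{Ellipsoid-shaped minimizers}\label{sec_ell}

For a symmetric matrix $M\ge0$, let $\rho_M=(M^{1/2})_\#\rho_*$. If $M$ has rank $k$ with $1\le k<s+4$, then $\rho_M$ is a multiple of $(1-x\cdot M^{-1}x)_+^{(s+2-k)/2}$ on the range of $M$. If $k=d=s+4$, it is carried by the boundary of an ellipsoid. Since $\rho_*$ is radial and $\int|x|^2\rd\rho_*=d/(s+4)$, we have
\begin{equation}\label{cov}
A_\#\rho_M=\rho_{AMA^\top},\qquad\Sigma[\rho_M]=\frac{M}{s+4}.
\end{equation}
Under {\bf (F)} we define the convex function
\begin{equation}\label{cE}
\cE(M)=2c_0\int(\omega\cdot M\omega)^{-s/2}\,\tilde\Omega(\omega)\rd\omega+\tr M\in(0,\infty].
\end{equation}

\begin{theorem}\label{thm_ell}
Let $d\ge2$, $0<s<d$, $s\ge d-4$, and let $\Omega$ satisfy {\bf (H)}. Assume one of the following:
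\begin{itemize}
\item[(a)] $s\le5$ and {\bf (F)} holds;
\item[(b)] $s\ge d-1$;
\item[(c)] $K$ is a finite sum of functions $|A_ix|^{-s}$ with $A_i$ invertible.
\end{itemize}
Then $\cE$ has a unique minimum point $M$ among symmetric matrices $M\ge0$, and $\rho_M$ is the unique minimizer of $E$ up to translation. One always has $\rank M>s$. If $\tilde\Omega>0$, then $\rank M=d$ for $s\ge d-3$, and $\rank M\ge d-1$ for $s<d-3$.
\end{theorem}

By Section \ref{sec_LIC}, in cases (b) and (c) condition {\bf (F)} holds with $\tilde\Omega>0$. Case (c) needs no further restriction on $s$. After a change of variables, it includes the isotropic Riesz repulsion with any positive definite quadratic attraction. We deduce Theorem \ref{thm_ell} from an inequality whose extremal measure does not depend on $\Omega$.

\begin{theorem}\label{thm_cov}
Under the assumptions of Theorem \ref{thm_ell}, let $\rho$ be a probability measure with finite second moments, and let $M=(s+4)\Sigma[\rho]$. Then
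\begin{equation}\label{covineq}
I[\rho]\ge I[\rho_M]=\frac{4c_0}{s+4}\int(\omega\cdot M\omega)^{-s/2}\,\tilde\Omega(\omega)\rd\omega .
\end{equation}
\end{theorem}

\begin{remark}
An auxiliary function of a positive definite matrix was used to find the ellipsoid in \cite{MMRSV3}. The advantage of \eqref{covineq} is that it covers singular $M$ with no extra work. Minimizing a Sobolev seminorm of a probability density at fixed variance is also a classical problem in statistics, see \cite{Terrell}.
\end{remark}

Both theorems rest on the sign of $U_\Omega$. In case (a), with $s\ge d-3$, this sign was obtained in \cite{FMMRSV} by means of hypergeometric functions.

\begin{lemma}\label{lem_U}
Under the assumptions of Theorem \ref{thm_ell}, $U_\Omega\ge0$ on $\R^d$.
\end{lemma}

\begin{proof}
{\bf Case (a).} For $\Omega\in\cP$ with $\tilde\Omega\ge0$, combine \eqref{formula} with Lemma \ref{lem_five}. The general case follows from Lemma \ref{lem_approx}.

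In the other two cases we find a polynomial which lies below $V_\Omega$ on $\R^d$ and equals $V_\Omega$ on the unit ball. By Proposition \ref{prop_formula} it must be $C_\Omega-Q_\Omega$, and this proves the claim.

{\bf Case (c).} By linearity we may take $K(x)=|Ax|^{-s}$. Put $G=A^\top A$ and $G_w=wG(\Id+wG)^{-1}$. We have $\Gamma(\frac s2)K(x)=\lambda^{s/2}\int_0^\infty w^{s/2-1}e^{-\lambda w\,x\cdot Gx}\rd w$, and convolving two Gaussians gives
\[
(K*\gamma_\lambda)(x)=\lambda^{s/2}\int_0^\infty e^{-\lambda\,x\cdot G_wx}f(w)\rd w,\qquad f(w)=\frac{w^{s/2-1}}{\Gamma(\frac s2)\sqrt{\det(\Id+wG)}} .
\]
The function $f$ is integrable because $0<s<d$. Lemma \ref{lem_laplace} yields
\begin{equation}\label{dirichlet}
V_\Omega(x)=\Gamma\Big(2+\frac s2\Big)\int_0^\infty(1-x\cdot G_wx)_+\,f(w)\rd w ,
\end{equation}
which for $s=d-2$ is a form of Dirichlet's classical formula for the potential of an ellipsoid. Since $0\le G_w\le\Id$, removing the positive part gives the required polynomial.

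{\bf Case (b).} We slice along lines, following the planar argument of \cite[Section 8]{CS2}. Let $\sigma=s+1-d\in[0,1)$, so that $p=(1+\sigma)/2$. There are constants $k_1>0$ and $k_2\ge0$ such that, for all $b,y\in\R$,
\begin{equation}\label{oneD}
\int_\R\big(b-(y-t)^2\big)_+^{(1+\sigma)/2}|t|^{-\sigma}\rd t\ge k_1b-k_2y^2,\qquad\text{with equality if }y^2\le b .
\end{equation}
Indeed, for $\sigma=0$ the integral is $\frac\pi2b_+$. For $\sigma>0$ and $b=1$, use \eqref{dirichlet} in dimension one with exponent $\sigma$. The case $b>0$ follows by scaling, and the case $b\le0$ is trivial.

Now $1-|x-t\theta|^2=b-(y-t)^2$ with $y=x\cdot\theta$ and $b=1-|x|^2+y^2$. The condition $y^2\le b$ means $|x|\le1$. Since $\Omega>0$, \eqref{polar} and \eqref{oneD} give, for a constant $c>0$,
\[
V_\Omega(x)\ge c\int\Big(k_1(1-|x|^2)+(k_1-k_2)(x\cdot\theta)^2\Big)\Omega(\theta)\rd\theta ,
\]
with equality for $|x|\le1$.
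\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cov}]
We have $\hat\rho_M(\xi)=\hat\rho_*(M^{1/2}\xi)$, and $\hat\rho_*$ is radial. Writing \eqref{IFT} in polar coordinates, we get for every $M\ge0$
\[
I[\rho_M]=J\int(\omega\cdot M\omega)^{-s/2}\,\tilde\Omega(\omega)\rd\omega,\qquad J=\int_0^\infty t^{s-1}|\hat\rho_*(te_1)|^2\rd t .
\]
On the other hand, $I[\rho_*]=C_\Omega-\int Q_\Omega\rd\rho_*=\frac4{s+4}C_\Omega$ by Proposition \ref{prop_formula} and \eqref{cov}. Hence $J=4c_0/(s+4)$.

To prove the inequality we may assume that $\rho$ is centered and $I[\rho]<\infty$. Suppose first that $M$ is invertible. Each of (a), (b), (c) is preserved when $K$ is replaced by $K\circ M^{1/2}$, so by \eqref{lin} we may assume $M=\Id$. Then $\int Q_\Omega\rd\rho=\int Q_\Omega\rd\rho_*$, and \eqref{key} together with Lemma \ref{lem_U} gives $I[\rho]\ge I[\rho_*]$.

If $M$ is singular, apply this to $\rho*\gamma_\lambda$, whose covariance is $\Sigma[\rho]+\frac1{2\lambda}\Id$. By \eqref{IFT},
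\[
I[\rho]\ge I[\rho*\gamma_\lambda]\ge J\int\Big(\omega\cdot M\omega+\frac{s+4}{2\lambda}\Big)^{-s/2}\tilde\Omega(\omega)\rd\omega .
\]
Let $\lambda\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ell}]
By \eqref{EI}, \eqref{cov} and \eqref{covineq}, $E[\rho_N]=\cE(N)/(s+4)$ for every $N\ge0$. Let $\rho$ be the centered minimizer of $E$, and let $M=(s+4)\Sigma[\rho]$. Theorem \ref{thm_cov} gives $E[\rho]\ge E[\rho_M]$, so $\rho=\rho_M$ by uniqueness. Since $N\mapsto\rho_N$ is injective, $M$ is the only minimum point of $\cE$.

Suppose that $k=\rank M<d$. We have $k\ge1$ because $\cE(0)=\infty$. The subsphere $\Sd\cap\ker M$ has codimension $k$ in $\Sd$, and $\omega\cdot M\omega$ is comparable to the squared distance from it. So $(\omega\cdot M\omega)^{-q/2}$ is integrable near this subsphere exactly when $q<k$. By {\bf (H)}, $\rho_M$ has finite energy for the kernel $|x|^{-s}$, and the formula in \eqref{covineq} for that kernel gives $k>s$.

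Let $\Pi$ be the orthogonal projection onto $\ker M$. Divide the inequality $\cE(M+\epsilon\Pi)-\cE(M)\ge0$ by $\epsilon$ and let $\epsilon\to0^+$. Fatou's lemma gives
\[
sc_0\int(\omega\cdot M\omega)^{-(s+2)/2}\,|\Pi\omega|^2\,\tilde\Omega(\omega)\rd\omega\le d-k .
\]
If $\tilde\Omega>0$, this forces $k>s+2\ge d-2$. Hence $k=d-1$ and $s<d-3$.
\end{proof}

For $d=2$, strict positivity of $\tilde\Omega$ rules out any collapse \cite[Theorem 3.1]{CS2}. The next result shows that the condition $s\ge d-3$ for this to remain true cannot be weakened.

\begin{proposition}\label{prop_collapse}
Let $s>0$ and $d-4\le s<d-3$. There is an invertible matrix $A$ such that, for $K(x)=|Ax|^{-s}$, the minimizer of $E$ is $\rho_M$ with $\rank M=d-1$.
\end{proposition}

\begin{proof}
Let $\tilde c>0$ be the constant value of $\tilde\Omega$ for $\Omega=1$. Put $N_0=\diag(1,\dots,1,0)$ and
\[
B=sc_0\tilde c\int(\omega\cdot N_0\omega)^{-(s+2)/2}\,\omega\omega^\top\rd\omega .
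\]
The integral converges because $s+2<d-1$, and $B$ is positive definite. Take $A=B^{-1/2}$. By \eqref{lin} and \eqref{cov}, the function $\cE$ associated with $|Ax|^{-s}$ satisfies
\[
\cE(B^{1/2}NB^{1/2})=2c_0\tilde c\int(\omega\cdot N\omega)^{-s/2}\rd\omega+\tr(BN).
\]
The convex function $t\mapsto t^{-s/2}$ lies above its tangent at $t=\omega\cdot N_0\omega$. Integrating this inequality shows that the right side is smallest at $N=N_0$. The conclusion follows from case (c) of Theorem \ref{thm_ell}.
\end{proof}

\begin{remark}
For this potential there is no invertible $N$ such that $W*\rho_N$ is constant on the solid ellipsoid $\{x\cdot N^{-1}x\le1\}$. Otherwise, after the change of variables which turns $\rho_N$ into $\rho_*$, the attraction would equal $Q_\Omega$. Then \eqref{key} and Lemma \ref{lem_U} would make $\rho_N$ a minimizer.
\end{remark}

\section{The range $5<s<d-1$: disconnected minimizers}\label{sec_disc}

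\begin{theorem}\label{thm_disc}
Let $5<s<d-1$ and $s\ge d-4$. There is a real-analytic, even, axisymmetric $\Omega$, with $\Omega>0$ and $\tilde\Omega>0$, such that the minimizer of $E$ has disconnected support and is not an affine image of any radial measure.
\end{theorem}

\begin{remark}
The theorem applies to the Coulomb exponent $s=d-2$ in every dimension $d\ge8$. It does not conflict with \cite{MMRSVst}, where the anisotropy is small.
\end{remark}

Here and in the next section we use the following observation. Let $\mu$ be a centered, compactly supported probability measure with $\Sigma[\mu]$ invertible. Then
\begin{equation}\label{white}
\mu\text{ is an affine image of a radial measure}\quad\Longrightarrow\quad(\Sigma[\mu]^{-1/2})_\#\mu\text{ is radial}.
\end{equation}
Indeed, the affine map must be an invertible linear map $S$, and $\Sigma[\mu]$ is a multiple of $SS^\top$. So $\Sigma[\mu]^{-1/2}S$ is a multiple of an orthogonal matrix.

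Lemma \ref{lem_five} produces a kernel with nonnegative Fourier transform for which $U_\Omega$ is negative at a point, but this kernel may change sign. We repair this by adding a positive kernel which is almost constant in the direction of that point. This is the only place where $s<d-1$ is used.

\begin{lemma}\label{lem_bad}
Let $5<s<d-1$ and $s\ge d-4$. There is $\Omega^\sharp\in\cP$, symmetric about the $x_1$-axis, with $\Omega^\sharp>0$, $\tilde\Omega^\sharp>0$ and $U_{\Omega^\sharp}(2e_1)<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_five} there is a polynomial $h$, nonnegative on $[0,1]$, with $L_2(h)<0$. Define $\Psi\in\cP$ by $\tilde\Psi(\omega)=h(1-\omega_1^2)\ge0$. After multiplying $h$ by a positive constant, we may assume $|\Psi|\le\frac12$. By \eqref{formula},
\[
U_\Psi(2e_1)=\kappa L_2(h)<0 .
\]

Write $x=(x_1,x')$. For $0<\epsilon\le1$, let $\Phi_\epsilon$ be the angle function of the kernel $(\epsilon x_1^2+|x'|^2)^{-s/2}$. Then $\Phi_\epsilon\ge1$, and $\tilde\Phi_\epsilon>0$ by \eqref{lin}. The function $U_{\Phi_\epsilon}$ vanishes at $0$ and at $e_1$, and $Q_{\Phi_\epsilon}$ is a quadratic form. Therefore
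\[
U_{\Phi_\epsilon}(2e_1)=V_{\Phi_\epsilon}(2e_1)-4V_{\Phi_\epsilon}(e_1)+3V_{\Phi_\epsilon}(0).
\]
As $\epsilon\to0^+$, each of the three values of $V_{\Phi_\epsilon}$ increases to the same number $\int|y'|^{-s}\rd\rho_*(y)$. The marginal of $\rho_*$ in $y'\in\R^{d-1}$ is a multiple of $(1-|y'|^2)_+^{p+1/2}$, and $s<d-1$, so this number is finite. Hence $U_{\Phi_\epsilon}(2e_1)\to0$.

For small $\epsilon$, the function $\Omega=\Phi_\epsilon+\Psi\in\cC$ therefore satisfies $\Omega\ge\frac12$, $\tilde\Omega>0$ and $U_\Omega(2e_1)<0$. Take $\Omega^\sharp=\Omega_n$ from Lemma \ref{lem_approx} with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_disc}]
For $t\in[0,1]$ let $\Omega_t=1-t+t\,\Omega^\sharp\in\cP$. We write $K_t$, $I_t$, $V_t$, $C_t$, $Q_t$, $U_t$, $F_t$ for the associated objects, all of which are affine in $t$. There is $c>0$ such that $\Omega_t\ge c$, $\tilde\Omega_t\ge c$ and $Q_t(x)\ge c|x|^2$ for all $t$.

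Write $Q_t(x)=|A_tx|^2$ with $A_t$ symmetric and positive definite. For centered $\rho$, the number $F_t[\rho]$ is the energy \eqref{E} of $(A_t)_\#\rho$ for the repulsive kernel $K_t\circ A_t^{-1}$. The angle function of this kernel is real-analytic, even, axisymmetric and positive, and its Fourier transform is positive. By Lemma \ref{lem_LIC}, $F_t$ has a unique minimizer $\mu_t$ among centered probability measures, and
\begin{equation}\label{ELt}
K_t*\mu_t+Q_t\le\Lambda_t:=I_t[\mu_t]+\int Q_t\rd\mu_t\qquad\text{on }\supp\mu_t .
\end{equation}
Since $\Lambda_t\le2F_t[\mu_t]\le2F_t[\rho_*]$ is bounded, all $\mu_t$ are supported in one closed ball $\mathcal B$. The two properties claimed for the minimizer are preserved by invertible linear maps. So it suffices to prove them for one of the measures $\mu_t$.

\medskip
{\bf STEP 1}: The first contact occurs away from the unit ball.

There are $1<r_0<R$ such that, for all $t\in[0,1]$,
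\begin{equation}\label{collar}
U_t(x)>0\qquad\text{if }1<|x|\le r_0\ \text{ or }\ |x|\ge R .
\end{equation}
For large $|x|$ this follows from $U_t\ge Q_t-C_t$. For $x=r\nu$ with $r$ close to $1$, note that \eqref{Lr} only involves the values of $Th_\nu$ on $[0,1-r^{-2}]$. The quantity $(Th_\nu)(v)$ associated with $\Omega_t$ is continuous in $(t,\nu,v)$. At $v=0$ it equals $\Gamma(z_0)\tilde\Omega_t(\nu)/\Gamma(a)>0$. So \eqref{collar} follows from \eqref{formula} by compactness. For $t=0$ the polynomial $Th_\nu$ is a positive constant, and thus
\begin{equation}\label{Uzero}
U_0(x)>0\qquad\text{for all }|x|>1 .
\end{equation}

The function $m(t)=\min_{r_0\le|x|\le R}U_t(x)$ is continuous and concave. We have $m(0)>0$ by \eqref{Uzero}, and $m(1)<0$ by Lemma \ref{lem_bad} and \eqref{collar}. Hence there is $t_*\in(0,1)$ with $m(t_*)=0$ and $m(t)<0$ for $t>t_*$. In particular $U_{t_*}\ge0$ on $\R^d$.

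\medskip
{\bf STEP 2}: For $t>t_*$, the measure $\mu_t$ has mass in $\{|x|>r_0\}$.

The set $\{U_t<0\}$ is open, nonempty and symmetric about the origin. Let $\phi$ be a smooth even probability density with compact support in it. By \eqref{key},
\[
F_t[(1-\epsilon)\rho_*+\epsilon\phi]-F_t[\rho_*]=\epsilon\int U_t\,\phi\rd x+O(\epsilon^2)<0
\]
for small $\epsilon>0$. So $F_t[\mu_t]<F_t[\rho_*]$, and \eqref{key} gives
\begin{equation}\label{neg}
\int U_t\rd\mu_t+\tfrac12I_t[\mu_t-\rho_*]<0 .
\end{equation}
Thus $\mu_t$ gives positive mass to $\{U_t<0\}$, which is contained in $\{|x|>r_0\}$.

\medskip
{\bf STEP 3}: The limit $t\to t_*^+$.

On $\mathcal B$ we have $U_t\ge U_{t_*}-C(t-t_*)\ge-C(t-t_*)$. Therefore \eqref{neg} shows that $I_t[\mu_t-\rho_*]\to0$. Since $\tilde\Omega_t\ge c$, \eqref{IFT} and Fatou's lemma imply that every weak limit point of $\mu_t$ has the same Fourier transform as $\rho_*$. So $\mu_t\to\rho_*$ weakly. It follows that
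\[
\Lambda_t=I_t[\rho_*]+2\int V_t\rd(\mu_t-\rho_*)+I_t[\mu_t-\rho_*]+\int Q_t\rd\mu_t\longrightarrow\int(V_{t_*}+Q_{t_*})\rd\rho_*=C_{t_*}.
\]
We claim that
\begin{equation}\label{limit}
t_n\to t_*^+,\quad x_n\in\supp\mu_{t_n},\quad x_n\to x\qquad\Longrightarrow\qquad U_{t_*}(x)=0 .
\end{equation}
Indeed, $K_{t_n}\ge(1-o(1))\min\{K_{t_*},N\}$ for every $N>0$, and the truncated kernel is bounded and uniformly continuous. Passing to the limit in \eqref{ELt} at the points $x_n$, we get
\[
\big(\min\{K_{t_*},N\}*\rho_*\big)(x)+Q_{t_*}(x)\le C_{t_*}.
\]
Letting $N\to\infty$ gives $U_{t_*}(x)\le0$, and \eqref{limit} follows.

\medskip
{\bf STEP 4}: Conclusion.

By \eqref{collar} and \eqref{limit}, $\supp\mu_t$ does not meet the sphere $\{|x|=r_0\}$ when $t-t_*>0$ is small. It has points inside this sphere by the weak convergence, and points outside by STEP 2. Hence it is disconnected.

Finally, suppose that $\mu_{t_n}$ is an affine image of a radial measure along a sequence $t_n\to t_*^+$. The matrices $M_n=(s+4)\Sigma[\mu_{t_n}]$ converge to $\Id$. By \eqref{white}, for large $n$ the set $\supp\mu_{t_n}$ is invariant under $M_n^{1/2}OM_n^{-1/2}$ for every $O\in O(d)$. Choose $x_n\in\supp\mu_{t_n}$ with $|x_n|>r_0$, and pass to a subsequence with $x_n\to x$. Then \eqref{limit} shows that $U_{t_*}$ vanishes on the whole sphere of radius $|x|>1$. However, the linear map $\Omega\mapsto U_\Omega$ commutes with rotations. So the mean of $U_{t_*}$ over that sphere is $U_0(x)$ times the mean of $\Omega_{t_*}$, which is positive by \eqref{Uzero}. This contradiction shows that $\mu_t$ has both required properties for all small $t-t_*>0$.
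\end{proof}

\section{The range $0<s<d-4$}\label{sec_low}

In this range we use the following result of Frank and Matzke \cite{FM}: for $0<s\le d-4$ and $\Omega=1$, the unique centered minimizer of $E$ is the uniform probability measure on a sphere. For $s<d-4$ this measure does not remain stationary under anisotropic perturbations. The same obstruction was found in \cite[Section 4]{MRST} for measures confined to a ball, with $s<d-2$.

\begin{theorem}\label{thm_low}
Let $0<s<d-4$, and let
\[
\Omega=1+\epsilon Y,\qquad Y(\theta)=\sum_{i=1}^d\theta_i^4-\frac3{d+2}.
\]
For all sufficiently small $\epsilon\ne0$ we have $\Omega>0$ and $\tilde\Omega>0$, and the minimizer of $E$ is not an affine image of any radial measure.
\end{theorem}

\begin{proof}
The function $Y$ is a spherical harmonic of degree four. In particular it has mean zero and belongs to $\cP$, so $\Omega>0$ and $\tilde\Omega>0$ for small $\epsilon$. By uniqueness, the centered minimizer $\rho$ is invariant under permutations and sign changes of the coordinates. Hence $\Sigma[\rho]$ is a multiple of $\Id$, and it is nonzero because $E[\rho]<\infty$.

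Suppose that $\rho$ is an affine image of a radial measure. Then $\rho$ is radial by \eqref{white}. Averaging the kernel over rotations shows that the energy of a radial measure does not depend on $\epsilon$. Since the isotropic minimizer is radial, $\rho$ minimizes the isotropic energy too. So $\rho$ is the uniform measure on a sphere of some radius $R$. By the equality in \eqref{EL}, $K_Y*\rho$ is constant almost everywhere on this sphere.

For $\nu\in\Sd$, parametrize the unit sphere by $y=\nu-2(\nu\cdot\theta)\theta$ with $\nu\cdot\theta>0$. Then $|\nu-y|=2\,\nu\cdot\theta$, and the surface element is $2^{d-1}(\nu\cdot\theta)^{d-2}\rd\theta$. Therefore, for some $c>0$,
\[
(K_Y*\rho)(R\nu)=c\int|\nu\cdot\theta|^{q}\,Y(\theta)\rd\theta,\qquad q=d-2-s>2 .
\]
This function of $\nu$ is continuous and has mean zero, so it must vanish identically. But at $\nu=e_1$, evaluating the Beta integrals gives
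\[
\frac{\int|\theta_1|^qY(\theta)\rd\theta}{\int|\theta_1|^q\rd\theta}=\frac{(q+1)(q+3)+3(d-1)}{(q+d)(q+d+2)}-\frac3{d+2}=\frac{(d-1)\,q\,(q-2)}{(d+2)(q+d)(q+d+2)}>0 ,
\]
a contradiction.
\end{proof}

We can now state the full classification.

\begin{corollary}\label{cor_main}
Let $d\ge2$ and $0<s<d$. The following are equivalent:
\begin{itemize}
\item[(i)] for every $\Omega$ satisfying {\bf (H)} and {\bf (F)}, the minimizer of $E$ is an affine image of the isotropic minimizer;
\item[(ii)] for every real-analytic even $\Omega$ with $\Omega>0$ and $\tilde\Omega>0$, the minimizer of $E$ is an affine image of some radial measure;
\item[(iii)] $d-4\le s\le5$ or $s\ge d-1$.
\end{itemize}
\end{corollary}

\begin{proof}
The centered isotropic minimizer is radial by uniqueness, so (i) implies (ii). Theorems \ref{thm_disc} and \ref{thm_low} show that (ii) implies (iii). If (iii) holds, then by Theorem \ref{thm_ell} every centered minimizer is some $\rho_M$, and the isotropic one is a dilation of $\rho_*$. This gives (i).
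\end{proof}

\appendix

\section{Existence and uniqueness of the minimizer}\label{app}

\begin{proof}[Proof of Lemma \ref{lem_LIC}]
(i) The Fourier transform of $K*\gamma_\lambda$ is the integrable function $\hat K(\xi)e^{-\pi^2|\xi|^2/\lambda}$. For a finite nonnegative measure $\mu$ we therefore have
\[
\iint(K*\gamma_\lambda)(x-y)\rd\mu(y)\rd\mu(x)=\int_{\R^d}\hat K(\xi)\,e^{-\pi^2|\xi|^2/\lambda}\,|\hat\mu(\xi)|^2\rd\xi .
\]
As $\lambda\to\infty$, the right side increases to the right side of \eqref{IFT}. Also $K*\gamma_\lambda\to K$ at every point, including the origin. The bound $K*\gamma_1\le C|x|^{-s}$, scaling and {\bf (H)} give $0\le K*\gamma_\lambda\le CK$ uniformly in $\lambda$. So the left side tends to $I[\mu]$, by dominated convergence if $I[\mu]<\infty$ and by Fatou's lemma otherwise.

If $I[\mu_0]$ and $I[\mu_1]$ are finite, this formula shows that $I[\mu_0+\mu_1]$ is finite. The identity $I[\mu_1-\mu_0]=2I[\mu_0]+2I[\mu_1]-I[\mu_0+\mu_1]$ then gives \eqref{IFT} for the difference.

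(ii) By \eqref{EI}, a centered minimizing sequence has bounded second moments. It thus has a subsequence converging weakly to a centered probability measure. This limit is a minimizer, because $W$ is nonnegative and lower semicontinuous.

Let $\rho$ be any centered minimizer. Comparing it with $(1+\epsilon f)\rho$, for bounded $f$ with $\int f\rd\rho=0$, we see that $W*\rho=2E[\rho]$ holds $\rho$-almost everywhere. By lower semicontinuity, $W*\rho\le2E[\rho]$ on $\supp\rho$. This is \eqref{EL}, and it shows that $\supp\rho$ is bounded.

If $\rho_0$ and $\rho_1$ are centered minimizers, then $E[\frac12(\rho_0+\rho_1)]=\min E-\frac18I[\rho_1-\rho_0]$. By \eqref{IFT}, $\hat\rho_1-\hat\rho_0$ must vanish on the nonempty open set $\{\xi\ne0:\hat K(\xi)>0\}$. This function is real-analytic, so $\rho_0=\rho_1$. The last argument is that of \cite[Section 2]{CS2}.
\end{proof}

\begin{thebibliography}{99}

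\bibitem{CV} L.~A. Caffarelli and J.~L. V\'azquez. Asymptotic behaviour of a porous medium equation with fractional diffusion. \emph{Discrete Contin. Dyn. Syst.} 29, 2011.

\bibitem{CGPS} J.~A. Carrillo, R.~Guimar\~aes, D.~Padilla-Garza, and R.~Shu. A variational approach to an anisotropic nonlocal porous medium equation with drift. arXiv:2611.24677.

\bibitem{CMMRSV1} J.~A. Carrillo, J.~Mateu, M.~G. Mora, L.~Rondi, L.~Scardia, and J.~Verdera. The ellipse law: Kirchhoff meets dislocations. \emph{Comm. Math. Phys.} 373, 2020.

\bibitem{CMMRSV2} J.~A. Carrillo, J.~Mateu, M.~G. Mora, L.~Rondi, L.~Scardia, and J.~Verdera. The equilibrium measure for an anisotropic nonlocal energy. \emph{Calc. Var. Partial Differential Equations} 60, 2021.

\bibitem{CSrad} J.~A. Carrillo and R.~Shu. From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials. \emph{Calc. Var. Partial Differential Equations} 62, 2023.

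\bibitem{CS2} J.~A. Carrillo and R.~Shu. Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D. \emph{Comm. Pure Appl. Math.} 77, 2024. arXiv:2202.09237.

\bibitem{CS3} J.~A. Carrillo and R.~Shu. Minimizers of 3D anisotropic interaction energies. \emph{Adv. Calc. Var.} 17, 2024. arXiv:2206.14054.

\bibitem{FMMRSV} R.~L. Frank, J.~Mateu, M.~G. Mora, L.~Rondi, L.~Scardia, and J.~Verdera. Explicit minimisers for anisotropic Riesz energies. \emph{Calc. Var. Partial Differential Equations}, published online December 2025. arXiv:2504.11644.

\bibitem{FM} R.~L. Frank and R.~W. Matzke. Minimizers for an aggregation model with attractive-repulsive interaction. \emph{Arch. Ration. Mech. Anal.} 249, 2025.

\bibitem{MMRSV3} J.~Mateu, M.~G. Mora, L.~Rondi, L.~Scardia, and J.~Verdera. Explicit minimisers for anisotropic Coulomb energies in 3D. \emph{Adv. Math.} 434, 2023. arXiv:2210.06797.

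\bibitem{MMRSVst} J.~Mateu, M.~G. Mora, L.~Rondi, L.~Scardia, and J.~Verdera. Stability of ellipsoids as the energy minimisers of perturbed Coulomb energies. arXiv:2112.14136.

\bibitem{MRS} M.~G. Mora, L.~Rondi, and L.~Scardia. The equilibrium measure for a nonlocal dislocation energy. \emph{Comm. Pure Appl. Math.} 72, 2019.

\bibitem{MRST} M.~G. Mora, L.~Rondi, L.~Scardia, and E.~G. Tolotti. Nonlocal anisotropic Riesz interactions with a physical confinement. arXiv:2507.07710.

\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Terrell} G.~R. Terrell. The maximal smoothing principle in density estimation. \emph{J. Amer. Statist. Assoc.} 85, 1990.

\end{thebibliography}

\end{document}
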